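# Upward-Planar L-Drawings of st-Graphs by a Greedy Rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Chaplick et al. on planar L-drawings: in linear time one can decide whether a planar st-graph has an upward- (resp. upward-rightward-) planar L-drawing, and construct one if it exists. The embedding is chosen greedily, with one bit of memory per vertex. The proof uses only standard facts about planar graphs and needs neither dynamic programming nor SPQR-trees.

## 1 Introduction

An *L-drawing* [3] of a directed graph gives the vertices distinct integer $x$-coordinates and distinct integer $y$-coordinates. It routes each edge vertically out of its tail and then horizontally into its head. The drawing is *planar* if no two edges cross; overlaps are allowed. A planar L-drawing is *upward* if every head is above its tail, and *upward-rightward* if every head is also to the right of its tail.

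Chaplick et al. [4] showed that a planar st-graph has an upward-planar L-drawing exactly if one of its embeddings has a bitonic st-ordering. Gronemann [11] had already shown how to test a fixed embedding for such an ordering. The main result of [4], Theorem 6 in the arXiv version, is a linear-time test and construction when the embedding is free.

That proof traverses an SPQR-tree bottom-up. It maintains a planar augmentation of every pertinent graph, sorts these augmentations into two types, and proves an exchange lemma between the types. It then treats each kind of node separately, with three further cases for R-nodes. Angelini, Bekos, Förster, and Gronemann [1] later solved the more general problem of minimizing, over all embeddings, the number of edges that must be subdivided to obtain a bitonic st-ordering. They also work with SPQR-trees. Graphs with several sources or sinks are studied in [2].

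We reprove the main result of [4] in full, without the types, the exchange lemma, or the case analysis. (i) We build the embedding top-down, mirroring each piece by a single rule that never looks inside its subpieces. (ii) We justify the rule by one observation: in any drawing, a piece that points both left and right at a vertex must contain the highest edge leaving that vertex. (iii) We obtain the pieces from one computation of strongly connected components.

The fixed-embedding step in Section 3.1 is a shortened form of arguments from [4, 11], included for completeness. Giving directions to faces also goes back to these papers. Step (iii) adapts an idea of de Fraysseix and Ossona de Mendez [8]. The new part is the greedy rule and its analysis in Section 3.2.

## 2 Preliminaries

**st-Graphs.** A *planar st-graph* is an acyclic directed graph with one source and one sink, its *poles*, that can be embedded with both poles on the outer face. We consider only such embeddings, and call the embedded graph a *plane st-graph*. An *st-ordering* is a topological numbering of the vertices.

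The input $G$ is simple and has poles $s \ne t$. It need not contain the edge $(s,t)$. Auxiliary graphs may have parallel edges. For a plane st-graph $H$, let $H^+$ be $H$ with an extra edge from source to sink in the outer face. We use the following standard facts [5, 6, 9].

- **(F1)** Each face of $H^+$ is bounded by two directed paths that share only their ends. These paths are the *sides* of the face, and their ends are its *source* and *sink*. Around a non-pole vertex, the incoming edges are consecutive, and so are the outgoing edges.
- **(F2)** No directed path joins an interior vertex of one side of an inner face to an interior vertex of its other side.
- **(F3)** For every st-ordering $\pi$, the embedding has a planar drawing with $y$-monotone edges in which each vertex $v$ has height $\pi(v)$.

The edges leaving a vertex $u$ are thus ordered from left to right. Between any two consecutive ones lies an inner face with source $u$. We call these the *faces at $u$*. We also use Whitney's theorem [16]: a simple 3-connected planar graph has only one embedding in the sphere, up to reflection.

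**L-Drawings.** Pulling apart the overlapping segments of an upward-planar L-drawing yields an embedding. At each vertex, the outgoing edges that turn left come first, from lowest to highest. They are followed by those that turn right, from highest to lowest. This gives the following.

**Observation 1.** *In an upward-planar L-drawing, the heights of the successors of a vertex increase from both sides towards the highest one. In an upward-rightward-planar L-drawing, they decrease from left to right.*

## 3 Upward- and Upward-Rightward-Planar L-Drawings

We first draw a suitably embedded graph, and then show how to find the embedding.

### 3.1 Fixed Embedding Setting

**Lemma 1.** *Let $G$ be a plane st-graph. Suppose that each vertex $u\neq t$ has a designated outgoing edge $e_u$ such that*

- *no face at $u$ to the left of $e_u$ has a single edge as its left side, and*
- *no face at $u$ to the right of $e_u$ has a single edge as its right side.*

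*Then an upward-planar L-drawing of $G$ can be computed in linear time. If each $e_u$ is the leftmost edge leaving $u$, the drawing is upward-rightward.*

*Proof.* Consider a face at $u$ between edges $(u,v)$ and $(u,w)$, where $(u,w)$ is nearer to $e_u$ or equal to it. By assumption, $v$ is not the sink of the face. If $w$ is the sink, there is a directed path from $v$ to $w$. Otherwise, add the edge $(v,w)$ inside the face. By (F2), the graph remains a plane st-graph.

Do this for every inner face, compute an st-ordering $\pi$, and delete the added edges. We use $\pi$ for the $y$-coordinates. At each vertex $u$, the heights of the successors now increase from both sides towards the head of $e_u$.

For the $x$-coordinates, insert the vertices into a list in the order $\pi$, starting with $s$. To insert $v$, let $(u,v)$ be its rightmost incoming edge. *Put $v$ immediately before $u$ if $(u,v)$ is to the left of $e_u$, and immediately after $u$ otherwise.* The final positions in the list are the $x$-coordinates. All of this takes linear time.

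Call an edge *open* if its tail has been inserted and its head has not. By (F3), the open edges are ordered from left to right. Just before $v$ is inserted, its incoming edges form an interval $I$ of this order, which is then replaced by its outgoing edges. We claim that the tails of the open edges always appear in weakly increasing list order.

Assume this holds before $v$ is inserted. If $v$ goes before $u$, then $(u,v)$ is the leftmost open edge of $u$, because the edges of $u$ further left have lower heads. If $v$ goes after $u$, it is likewise the rightmost open edge of $u$. In both cases, the open edges to the left of $I$ have their tails before $v$, and those to the right of $I$ have their tails after $v$. This maintains the claim.

By the claim, the tails of the edges to the left of $I$ also come weakly before all predecessors of $v$, and those to the right come weakly after them. So no open edge outside $I$ has its tail strictly between $v$ and a predecessor of $v$. These are the only edges that pass through height $\pi(v)$. Hence no horizontal segment entering $v$ is crossed.

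If each $e_u$ is leftmost, every vertex is inserted after its last predecessor in the list, so all edges run rightward. ∎

### 3.2 Variable Embedding Setting

A *decomposition* of $G$ builds $G$ from a single edge $(s,t)$ by substitutions. Every edge that occurs is either *real*, that is, an edge of $G$, or *virtual*. A virtual edge $(a,b)$ has a *skeleton*, which is a plane st-graph with poles $a,b$ whose other vertices are new. We *expand* the edge by replacing it with its skeleton or with the mirror image of its skeleton.

Expanding all virtual edges, with any choice of mirror images, gives an embedding of $G$. The skeletons form a tree, in which the children of a skeleton are the skeletons of its virtual edges. Let $G_\varepsilon$ and $G_K$ denote the subgraphs of $G$ into which an edge $\varepsilon$ and a skeleton $K$ eventually turn. Each is an st-graph that meets the rest of $G$ only in its poles.

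A skeleton $K$ is *rigid* if $K^+$ is simple and 3-connected. A *digon* is a pair of parallel edges.

**Lemma 2.** *In linear time one can compute a decomposition of $G$, of linear total size, in which every skeleton is a two-edge path, a digon, or rigid.*

This follows from the SPQR-tree of $G^+$ [7, 12] by making its S- and P-nodes binary. Appendix A gives a direct proof without SPQR-trees. Fix such a decomposition.

An edge $\varepsilon=(a,b)$ is *solid* if $G_\varepsilon$ contains an edge from $a$ to $b$. Equivalently, $\varepsilon$ is real, or its skeleton is a digon with a solid edge. So all solid edges can be found in linear time.

An inner face of a skeleton *points left* if its left side is a single solid edge, and *points right* if its right side is a single solid edge. No face does both, since $G$ is simple. Mirroring a skeleton exchanges the two directions. A face at $u$ *points away from* an edge leaving $u$ if it lies to the left of that edge and points left, or lies to its right and points right.

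Expansions preserve the existing faces and their sources, and we let these faces keep their directions. Thus each inner face of the final embedding is created by exactly one skeleton. If one of its sides is a single edge, the face points to that side.

Borrowing a term from [2], a *valley* at $u$ consists of a face at $u$ that points left and a face at $u$ further to the right that points right.

**Observation 2.** *If the final embedding has no valley, Lemma 1 gives an upward-planar L-drawing. If no face points right, it gives an upward-rightward-planar L-drawing.*

For the first statement, let $e_u$ be the edge just left of the leftmost left-pointing face at $u$, or the rightmost edge if there is no such face. For the second, let $e_u$ be the leftmost edge.

The next lemma describes what an arbitrary drawing forces on a skeleton.

**Lemma 3.** *Let $\Gamma$ be an upward-planar L-drawing of $G$, let $K$ be a skeleton, and let $u$ be a vertex of $K$ other than its sink. Let $p$ be the edge of $G$ from $u$ to its highest successor in $\Gamma$.*

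- **(a)** *If $p\in G_\varepsilon$ for an edge $\varepsilon$ of $K$, then no face of $K$ at $u$ points away from $\varepsilon$.*
- **(b)** *If $K$ has faces at $u$ pointing in both directions, then $p\in G_K$.*
- **(c)** *If $\Gamma$ is upward-rightward, then no two faces of $K$ point in opposite directions.*

*Proof.* For each edge $\varepsilon$ of $K$, choose a directed path between the poles of $G_\varepsilon$. Take a single edge if $\varepsilon$ is solid, and a path starting with $p$ if $p\in G_\varepsilon$. These requirements agree, because the sink of $G_\varepsilon$ is its highest vertex. The paths form a subdivision $K'\subseteq G$ of $K$.

In $\Gamma$, the poles of $K'$ are its lowest and highest vertices, so they lie on its outer face. Hence $K'$ is embedded like $K$ or like its mirror image. This is Whitney's theorem for rigid skeletons, and is trivial for the others. All three statements are invariant under mirroring $K$, so assume that $K'$ is embedded like $K$.

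If a face of $K'$ points to one of its sides, that side is a single edge of $G$. This edge ends higher than the first edge of the other side. By Observation 1, therefore, no face of $K'$ at $u$ points away from $p$, and in an upward-rightward drawing no face of $K'$ points right. This proves (a) and (c).

For (b), note that $K$ is rigid, since it has two inner faces. Suppose that $p\notin G_K$. Then $u$ is the source of $K$.

The edge $p$ cannot start inside an inner face of $K'$. A directed path continuing $p$ to $t$ would have to reach the boundary of that face, and it can return to $G_K$ only at the sink of $K$. Both poles would then lie on this face. But in the 3-connected graph $K^+$, the poles share only the two faces at the extra edge.

So $p$ lies to the left of all faces of $K'$ at $u$, or to the right of all of them. One of the two oppositely directed faces then points away from $p$, a contradiction. ∎

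We now choose the embedding. Start with the single edge $(s,t)$, and repeat the following step while a virtual edge remains.

> **Greedy rule.** Pick a virtual edge $\varepsilon$ that is leftmost among the virtual edges leaving its tail $u$. The *preferred direction* is left if some face at $u$ to the left of $\varepsilon$ points left, and right otherwise. Expand $\varepsilon$ so that, if any of the new faces at $u$ has a direction, at least one has the preferred direction.

One of the two mirror images always complies with the rule.

**Lemma 4.** *If $G$ has an upward-planar L-drawing, then the greedy embedding has no valley.*

*Proof.* Suppose there is a valley at $u$. Let $f$ be the leftmost face at $u$ that points left, and let $g$ be a face at $u$ further to the right that points right. Let $K_f$ and $K_g$ be the skeletons that created them. Their lowest common ancestor $K$ has $u$ as a vertex. Fix a drawing of $G$, and let $p$ be the edge from $u$ to its highest successor in that drawing.

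If $K_f\ne K$, then $K_f$ descends from an edge $\varepsilon_f$ of $K$ leaving $u$, and $u$ is the source of $K_f$. By the choice of $f$, the preferred direction was right when $K_f$ was inserted. So $K_f$ has faces at $u$ pointing in both directions, and $p\in G_{\varepsilon_f}$ by Lemma 3(b).

If $K_g\ne K$, then likewise $K_g$ has source $u$ and descends from an edge $\varepsilon_g$ of $K$ leaving $u$. The face $f$ is not created by $K_g$ or one of its descendants, and it lies to the left of $g$. Since virtual edges at $u$ are expanded from left to right, $f$ already existed when $K_g$ was inserted. The preferred direction was therefore left. Again both directions occur, and $p\in G_{\varepsilon_g}$.

These two cases cannot both occur, since $\varepsilon_f$ and $\varepsilon_g$ would be distinct edges of $K$. If only the first occurs, $g$ is a face of $K$ that points away from $\varepsilon_f$. If only the second occurs, $f$ is a face of $K$ that points away from $\varepsilon_g$. If neither occurs, Lemma 3(b) gives an edge $\varepsilon$ of $K$ with $p\in G_\varepsilon$, and one of $f$ and $g$ points away from $\varepsilon$. Each possibility contradicts Lemma 3(a). ∎

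We can now prove the main result of [4].

**Theorem 1.** *There is a linear-time algorithm that, given a planar st-graph, either constructs an upward-planar L-drawing or correctly reports that none exists. The same holds for upward-rightward-planar L-drawings.*

*Proof.* Compute the decomposition of Lemma 2 and its solid edges.

For the upward case, run the greedy rule. Each vertex keeps a pointer that moves rightwards through its outgoing edges, stopping at the leftmost virtual one. It also keeps one bit recording whether the pointer has passed a left-pointing face. An expansion takes time proportional to the size of the skeleton, so the total time is linear. If the result has a valley, reject; this is correct by Lemma 4. Otherwise, apply Observation 2.

For the upward-rightward case, reject if some skeleton has faces pointing in both directions; this is correct by Lemma 3(c). Otherwise, expand every virtual edge so that no face points right, and apply Observation 2. ∎

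In both cases the drawing of an $n$-vertex graph lies on the $n\times n$ grid. By Observation 1, it also supplies the bitonic (resp. monotonically decreasing) pair sought in [4].

Note that the rightward test must compare faces at different vertices of a skeleton. The graph with edges $(s,a),(s,b),(a,b),(a,t),(b,t)$ has a monotone successor list at each vertex. It is rigid, however, and its two inner faces point in opposite directions, so it has no upward-rightward-planar L-drawing.

## 4 Open Problems

Can a similar greedy rule minimize the number of subdivided edges, and so simplify the algorithm of [1]? Does the method extend to graphs with one source and several sinks, beyond the biconnected series-parallel case treated in [2]?

## Appendix A: The Decomposition without SPQR-Trees

We use the orientation of the vertex–face incidence graph described in [9]. Orientations of this kind were used to test 3-connectivity in [8]. Strongly connected components serve a similar purpose for separating triangles in [10]. The link between 4-cycles of the incidence graph and separation pairs is treated in [13].

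We need one more standard fact. If a 2-connected plane multigraph with at least four edges is not both simple and 3-connected, then some simple closed curve meets it in exactly two vertices and has at least two edges on either side. Such a curve passes through a separation pair or through the ends of two parallel edges.

*Proof of Lemma 2.* Embed $G^+$ in linear time [14]. Let $Q$ be the plane bipartite graph that joins each face of $G^+$ to the vertices on its boundary. By (F1), $Q$ is simple. The poles and the two faces at the extra edge form a 4-cycle of $Q$. The remaining nodes, which are the non-pole vertices and the inner faces of $G$, are the *inner nodes* of $G$. By Euler's formula, there are $|E(G)|-1$ of them.

Orient each edge of $Q$ outside that 4-cycle from the vertex to the face if the vertex is the source or sink of the face, and from the face to the vertex otherwise. By (F1), each inner node has exactly two incoming arcs, and the other four nodes have none. So if $Q$ has $N$ nodes, it has $2N-4$ edges. Let $D(G)$ be the directed graph induced by the inner nodes.

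*Finding a skeleton.* Suppose that $G$ has at least two edges. Let $S$ be a strongly connected component of $D(G)$ that no arc leaves. Deleting $S$ from $Q$ removes exactly $2|S|$ edges, so $Q-S$ has $2(N-|S|)-4$ edges. This is the maximum for a simple bipartite plane graph, so every face of $Q-S$ is bounded by a 4-cycle.

Since $S$ is connected, it lies in one such face. The boundary of this face is a closed curve that meets $G$ in just two vertices $a$ and $b$. Let $K$ be the part of $G$ in this face, together with $a$ and $b$. The vertices in $S$ keep all their edges in $K$, so only $a$ and $b$ can be sources or sinks of $K$. Hence $K$ is a plane st-graph with poles $a$ and $b$, and $D(K)=D(G)[S]$.

Replace $K$ by a virtual edge with skeleton $K$. All remaining faces keep their sources and sinks, so the new graph $G'$ satisfies $D(G')=D(G)-S$. We can therefore compute the strongly connected components once [15] and process them in reverse topological order, until a single edge remains.

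The skeleton $K$ has $|S|+1$ edges, each incident to a vertex or face in $S$. It can thus be read off and replaced in $O(|S|)$ time. The total time and size are linear.

*The shape of the skeleton.* If $|S|=1$, then $K$ has two edges and is a path or a digon. Otherwise $K^+$ has at least four edges. Suppose that $K$ is not rigid, and take a curve as in the fact above. As before, the side without the extra edge holds a plane st-graph $H$ whose poles are the two vertices on the curve.

The graph $H$ has at least two edges, and fewer edges than $K$. So its inner nodes form a nonempty proper subset of $S$. No arc of $D(K)$ leaves this subset, for two reasons:

- The interior vertices of the sides of an inner face of $H$ are not poles of $H$.
- A face whose source or sink is a non-pole vertex of $H$ lies between two outgoing or two incoming edges of that vertex, and so is an inner face of $H$.

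This contradicts the strong connectivity of $D(K)$. Hence $K$ is rigid. ∎
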